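\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{The critical window for $K_4$-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting probability that the Erd\H{o}s--R\'enyi graph
$K_4$-percolates, throughout its critical window. The limit is a Gumbel
law, and the position of the window involves the first zero of the Airy
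function. This answers a question of Kolesnik, who found the threshold
to first order. We also show that the probability that percolation
occurs at the same moment as the first seed edge tends to a constant
strictly between $0$ and $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Consider a network in which two people become acquainted once they have
two common acquaintances who know each other. This is the case $H=K_4$
of {\it $H$-graph bootstrap percolation}, which goes back to
Bollob\'as~\cite{B68}. Starting from a graph $G$, one repeatedly adds
any edge that creates a new copy of $H$. If the final graph $\cl{G}_H$
is complete, then $G$ {\it $H$-percolates}. Balogh, Bollob\'as and
Morris~\cite{BBM12} began the study of the value $p_c(n,H)$ of $p$ at
which the random graph $\Gnp$ does so with probability $1/2$.

For $H=K_3$ the property is connectivity, and the picture is complete
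\cite{ER59}: at $p=(\log n+x)/n$ its probability tends to
$\exp(-e^{-x})$, and the only likely obstruction is an isolated vertex.
For $H=K_4$, the order of $p_c$ was found in \cite{BBM12}, and
\begin{equation}\label{E_old}
p_c(n,K_4)\sim 1/\sqrt{3n\log n}.
\end{equation}
The upper bound in \eqref{E_old} is due to Angel and
Kolesnik~\cite{AK18}. They locate the threshold for a {\it seed edge},
an edge from which all vertices can be reached by successively adding
vertices with two neighbors among those already reached. The lower bound
is due to Kolesnik~\cite{K22}, using \cite{AK21}. He asks there for a
description of the critical window as precise as the one for
connectivity. We give such a description.

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function
$\Ai$. Put
\[
\gamma=3\cdot2^{-1/3}\omega_1\approx5.567,\qquad N=3\log n,
\]
and
\[
p(x)=\frac1{\sqrt{3n\log n}}
\left(1+\frac{\gamma N^{1/3}-\frac43\log N+x}{N}\right).
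\]

\begin{thm}\label{T_main}
There are constants $0<\kappa_0<\kappa<\infty$, given by \eqref{E_kappa}
below, such that for every $x\in\mathbb R$ and $p=p(x)$,
\begin{align*}
\P(\cl{\Gnp}_{K_4}=K_n)&\to1-\exp(-\kappa e^x),\\
\P(\Gnp\text{ has a seed edge})&\to1-\exp(-\kappa_0e^x).
\end{align*}
In particular, $p_c(n,K_4)=p(x_*+o(1))$, where $\kappa e^{x_*}=\log2$.
\end{thm}

Seed edges therefore do not play the role that isolated vertices play
for connectivity. To quantify this, couple the graphs $\Gnp$ using
independent uniform edge labels. Let $\tau$ be the first $p$ at which
$\Gnp$ $K_4$-percolates, and $\tau_{\rm seed}\ge\tau$ the first at which
it has a seed edge.

\begin{thm}\label{T_hit}
$\P(\tau=\tau_{\rm seed})\to\kappa_0/\kappa\in(0,1)$.
\end{thm}

\subsection{Outline}\label{S_out}
From now on, ``percolates'' means ``$K_4$-percolates''. A vertex set is
{\it closed} if no vertex outside it has two neighbors in it. The
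{\it closure} of a set is the smallest closed set containing it, that
is, the set it infects under $2$-neighbor bootstrap percolation.

Put $k=1/(np^2)$. The growth of the closure of $q$ given vertices in
$\Gnp$ is well approximated by
\[
X_t=q+\xi_1+\cdots+\xi_t-t,\qquad \zeta=\inf\{t:X_t=0\},
\]
where the $\xi_t$ are independent Poisson variables with means
$(t-1)/k$. For $q=2$, it is shown in \cite{AK18} that
$\P(\zeta=\infty)=e^{-k/2+o(k)}$. Our first step is to find the exact
asymptotics. Let
\[
\rho=\rho(k)=k^{-1/6}\exp(-k/2-\gamma k^{1/3}).
\]

\begin{thm}\label{T_BP}
For each $q\ge2$ there is a constant $\sigma_q\in(0,\infty)$ such that,
as $k\to\infty$,
\[
\P(\zeta=\infty)\sim\P(\zeta\ge2k)\sim\sigma_qk^q\rho .
\]
Moreover, $\sigma_q^{1/q}\to0$ as $q\to\infty$.
\end{thm}

By a {\it $3$-core} we mean a percolating graph of minimum degree at
least $3$ with $q$ vertices and exactly $2q-3$ edges, for some $q$. Let
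$C(q)$ be the number of $3$-cores on $\{1,\ldots,q\}$. A {\it core} is
an edge or a $3$-core. These are the edge-minimal cases of the cores
introduced in \cite{K22}.

A fixed core with $q$ vertices has of order $p^{-3}k^{-q}$ copies in
$\Gnp$. The factor $k^q$ in Theorem~\ref{T_BP} exactly compensates for
this, so cores of every fixed size contribute at the same order. The
constants in Theorem~\ref{T_main} are
\begin{equation}\label{E_kappa}
\kappa_0=\frac{\sigma_2}2-\frac{\sigma_3}3,\qquad
\kappa=\kappa_0+\sum_{q\ge4}\frac{C(q)\sigma_q}{q!}.
\end{equation}
The term $-\sigma_3/3$ corrects for the clustering of seed edges.

There are two further steps. In Section~\ref{S_large} we show that
percolation is unlikely to occur unless some core of bounded size has a
large closure. In Section~\ref{S_small} we show that such cores, once
grouped into clusters, appear nearly independently. The analytic
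estimates behind Theorem~\ref{T_BP} are stated in
Section~\ref{S_growth} and proved in the appendices.

\subsection{Discussion}
For $r\ge5$, the first-order asymptotics of $p_c(n,K_r)$ were found by
Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP25}, and the exponent
of $p_c(n,H)$ is now known for every $H$ \cite{KMNPPZ26}. For $K_4$, we
know of no earlier improvement on \eqref{E_old}. Our proof does not use
\eqref{E_old}, the bounds on $C(q)$ in \cite{K22}, or the tail estimates
in \cite{AK21}. The $\sigma_q$ are limits of explicit finite sums, see
\eqref{E_sigma}. We have no closed form for them, and have not evaluated
$\kappa_0$ or $\kappa$ numerically.

The Airy function appears because, until time $k$, a surviving path
$(X_t)$ behaves like a positive random walk penalized by its area. This
mechanism is well known, see Groeneboom~\cite{G89} and Ioffe, Shlosman
and Velenik~\cite{ISV15}. Following a slowly varying Airy profile is an
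idea used by Maillard and Zeitouni~\cite{MZ16} for branching Brownian
motion, and by Elvey Price, Fang and Wallner~\cite{EFW21} to count
compacted trees. See also \cite{TC26} for recent related work. The
argument in Section~\ref{S_small} is a form of the Stein--Chen coupling
method \cite{BHJ92}.

Throughout, $K$ and $c$ denote positive constants that may change from
line to line.

\section{The clique process}\label{S_CP}

Percolating graphs are assumed to have at least two vertices, and a
vertex set is {\it percolating} if it induces a percolating graph. Three
sets (or graphs) {\it form a triangle} if their three pairwise
intersections have distinct representative vertices. They form
{\it exactly one triangle} if, in addition, these intersections are
single vertices. The {\it excess} of $G$ is $e(G)-(2v(G)-3)$.

Parts (i)--(iii) below come from the clique process of \cite{BBM12}, in
the form given in \cite[Section 2]{K22}. Part (iv) is proved in
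\cite{K22}.

\begin{lemma}[\cite{BBM12,K22}]\label{L_CP}\leavevmode
\begin{enumerate}[nolistsep,label=(\roman*)]
\item The union of two percolating graphs with at least two common
vertices percolates. So does the union of three that form a triangle.
\item A percolating graph with more than one edge is the edge-disjoint
union of two percolating graphs with at least two common vertices, or of
three that form exactly one triangle.
\item A percolating graph has non-negative excess.
\item Deleting a vertex of degree $2$ preserves percolation.
\end{enumerate}
\end{lemma}

By (i), the closure of a percolating set is percolating.

\subsection{Consequences}
Two edges are {\it linked} if they are joined by a sequence of edges in
which consecutive ones lie in a common triangle. Linked edges have the
same closure.

\begin{lemma}\label{L_core}
A percolating graph $H$ of excess $0$ contains a core whose closure is
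$V(H)$. If two distinct cores in $H$ have this property, then they are
linked edges.
\end{lemma}

\begin{proof}
For the first claim, delete vertices of degree $2$ for as long as
possible.

Suppose that $C\neq C'$ both have closure $V(H)$. Order the vertices
outside $C$ as they are infected from $C$. Counting edges, $C$ is
induced and each other vertex has exactly two earlier neighbors. Hence
every subgraph of minimum degree at least $3$ lies in $C$, and likewise
in $C'$. It follows that $C$ and $C'$ are both edges.

We show that they are linked by induction, the case $v(H)\le3$ being
clear. The last vertex $v$ infected from $C$ has degree $2$. If
$v\in C'$, note that $C'$ lies in a triangle, as it infects some vertex,
and replace $C'$ by the side opposite to $v$. Now $v$ is in neither
edge, and is infected only after both its neighbors. So both edges
infect all of $H-v$, and the inductive hypothesis applies.
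\end{proof}

Next, we describe how a closed set can continue to grow.

\begin{defn}\label{D_junction}
A {\it junction} in $G$ is a tuple of vertex sets of one of the
following types, where $a=|A|$ and $b_i=|B_i|\le a$:
\begin{enumerate}[nolistsep,label=(\Roman*)]
\item $(A,B_1,B_2)$, where the sets are percolating, form exactly one
triangle, and $b_1+b_2\ge6$;
\item $(A,B_1)$, where $A$ is percolating, $|A\cap B_1|=2$, and $G[B_1]$
percolates without the use of a possible edge inside $A\cap B_1$.
\end{enumerate}
In both cases we require that no vertex outside the union has two
neighbors in any one of the sets. We call $a$ the {\it order} of the
junction.
\end{defn}

The union of a junction is percolating, by Lemma~\ref{L_CP}(i).

\begin{lemma}\label{L_junction}
Let $G$ percolate and $t\le v(G)$. Then either some edge, or the union
of some junction of order less than $t$, has a closure of size at least
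$t$.
\end{lemma}

\begin{proof}
Suppose that no edge does. Let $\mathcal M$ consist of the
inclusion-maximal sets among the closed percolating sets of size less
than $t$. Every edge lies in a member of $\mathcal M$. If no two members
shared two vertices and no three formed a triangle, then by
Lemma~\ref{L_CP}(ii) and induction every percolating subgraph would lie
in a member. This is false for $G$ itself. So there are two cases.

{\bf Case 1} (no two members share two vertices). Then three members
form exactly one triangle. Call them $A,B_1,B_2$, with $A$ the largest.

{\bf Case 2} (distinct $A,A'\in\mathcal M$ share two vertices, and
$|A|\ge|A'|$). Among the percolating subgraphs of $G[A']$ with at least
two vertices in $A$ and at least one outside, let $D$ have the fewest
edges. Decompose $D$ by Lemma~\ref{L_CP}(ii). Each part either lies in
$A$ or has at most one vertex in $A$.

We claim that two parts $D_1,D_2$ each meet $A$ in a single vertex, and
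that these two vertices differ. If no part lies in $A$, this holds since
$D$ has two vertices in $A$. Suppose that some part lies in $A$. A part
with two vertices in $A$ lies in $A$, and $D$ does not. So there must be
three parts, only one of which lies in $A$, and the other two are as
claimed.

The parts $D_1,D_2$ intersect, and only outside $A$. If they share one
vertex, put $B_i=V(D_i)$. Otherwise put $B_1=V(D_1\cup D_2)$, as in type
(II). Then, while some vertex outside the union of $A$ and the $B_i$ has
two neighbors in some $B_i$, add it to that $B_i$. The $B_i$ stay inside
the closed set $A'$, so $b_i\le a$.

In both cases, the union is percolating and strictly contains $A$. By
the maximality of $A$, its closure has size at least $t$. It remains to
check that $b_1+b_2\ge6$ in type (I). Since $A$ is closed, the vertex of
$B_1\cap B_2$ is not adjacent to both the vertex of $A\cap B_1$ and that
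of $A\cap B_2$. So some $G[B_i]$ is percolating but not complete, and
hence $b_i\ge4$.
\end{proof}

\section{Growth estimates}\label{S_growth}

\subsection{Basic estimates}
We work in $\ell^2(\mathbb Z_{\ge0})$, with inner product
$(\cdot,\cdot)$ and standard basis $(\delta_y)$. Let $\nu(j)=e^{-1}/j!$
for $j\ge0$ and $\nu(j)=0$ for $j<0$. For $t\ge1$ define
\[
(T_tu)(i)=(1+1/t)^{-i}\sum_{y\ge1}u(y)\nu(i+1-y),\qquad
m_t=t^{1/6}e^{-\gamma t^{1/3}},
\]
and put $R_t=(m_t/m_{t+1})T_t$ and $U_{s,t}=R_{t-1}\cdots R_s$. These
operators do not depend on $k$. Let
\[
\Phi(v)=\Ai(v-\omega_1)/\Ai'(-\omega_1),\qquad \eps_t=(2/t)^{1/3},
\]
so that $\Phi(0)=0$ and $\int_0^\infty\Phi^2=1$. (For facts about $\Ai$,
see \cite[Chapter 9]{NIST}.) Let $\phi_t$ be the non-negative unit
vector proportional to $i\mapsto\Phi(\eps_ti)$. The next two results are
proved in Appendices~\ref{A_U} and~\ref{A_delta}.

\begin{prop}\label{P_U}
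We have $\|U_{s,t}\|\le K$ for all $1\le s\le t$. For each $y\ge1$ there
is a constant $h(y)>0$ such that $\|U_{1,t}\delta_y-h(y)\phi_t\|\to0$ as
$t\to\infty$.
\end{prop}

\begin{lemma}\label{L_delta}
For $y\ge1$ and $1\le s\le t$:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $\|U_{s,t}\delta_y\|\le K(s^{-1/6}+(t-s+1)^{-1/4})$;
\item $\|U_{s,t}\delta_y\|\le K(3/4)^y$ if $y>s/2$ and $t\ge3s/2$;
\item $h(y)^{1/y}\to0$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

Write $\P_{s,y}$ for the law of $(X_t)_{t\ge s}$ started from
$X_s=y\ge1$. Since $\xi_1=0$, the process in Theorem~\ref{T_BP} has law
$\P_{1,q-1}$. With
\[
F_t=(t-1)!\,(e/k)^t\,m_t\,e^{-\binom t2/k},
\]
we have the identity
\begin{equation}\label{E_exact}
\P_{s,y}(\zeta\ge t,\ X_t=i)
=\frac{F_t}{F_s}\Big(\frac ks\Big)^y\Big(\frac tk\Big)^i
(U_{s,t}\delta_y)(i).
\end{equation}
Indeed, for $t=s+1$ both sides equal $e^{-s/k}(s/k)^j/j!$, where
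$j=i+1-y$, and the general case follows by composition.

Let $\psi(u)=u\log u-u^2/2$. This function is decreasing,
$\psi(1+u)=-1/2-u^3/6+O(u^4)$, and $\psi(1+u)\le-1/2-cu^3$ for
$0\le u\le10$. By Stirling's formula,
\begin{equation}\label{E_F}
F_t=(\sqrt{2\pi}+O(1/t))\,t^{-1/2}m_t\,e^{k\psi(t/k)+t/(2k)}.
\end{equation}
In particular, for fixed $z\in\mathbb R$,
\begin{equation}\label{E_Fcrit}
F_t\sim\sqrt{2\pi e}\;k^{-1/6}\rho\,e^{-z^3/3-\omega_1z}
\qquad\text{if }t=k+(2^{1/3}z+o(1))k^{2/3}.
\end{equation}
Put $t_1=\lfloor k-k^{2/3}\rfloor$. For each fixed $j\ge2$, \eqref{E_F}
also gives
\begin{equation}\label{E_Fsums}
\sum_{j\le t\le11k}t^2F_t=O(k^{-j}),\qquad
\sum_{t_1<t\le11k}F_t=O(k^{1/2}\rho).
\end{equation}
For the first bound, note that $F_t=O(k^{-j-3})$ for $j+3\le t\le11k$,
as $\psi$ is decreasing. For the second, use the cubic bounds on $\psi$.

Finally, the vector $i\mapsto(t_1/k)^i$ has norm $O(k^{1/6})$. So by
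\eqref{E_exact}, \eqref{E_Fcrit} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E_surv}
\P_{s,y}(\zeta>t_1)\le K\frac{\rho}{F_s}\Big(\frac ks\Big)^y
\|U_{s,t_1}\delta_y\|,\qquad s\le t_1.
\end{equation}

\subsection{Sharper estimates}

\begin{proof}[Proof of Theorem~\ref{T_BP}]
Let $u_t=U_{1,t}\delta_{q-1}$. By \eqref{E_exact},
\begin{equation}\label{E_alive}
\P(\zeta>t)=e^{\gamma-1}k^qF_t\sum_{i\ge1}(t/k)^iu_t(i).
\end{equation}
We claim that if $z_t\to z\ge0$, then
\begin{equation}\label{E_Laplace}
\eps_t^{1/2}\sum_{i\ge1}e^{z_t\eps_ti}u_t(i)\to
h(q-1)\int_0^\infty e^{zv}\Phi(v)\,dv.
\end{equation}
For fixed $D$, the terms with $\eps_ti\le D$ converge to the integral
over $[0,D]$, by Proposition~\ref{P_U} and Cauchy--Schwarz. To bound the
other terms, recall that $u_t$ does not depend on $k$, and apply
\eqref{E_alive} with $k=te^{-(z+1)\eps_t}$. By \eqref{E_surv},
$\P(\zeta>t)\le\P(\zeta>t_1)=O(k^q\rho)$. So by \eqref{E_Fcrit}, the
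left side of \eqref{E_Laplace} stays bounded when $z_t$ is replaced by
$z+1$. The terms with $\eps_ti>D$ therefore contribute $O(e^{-D/2})$,
and \eqref{E_Laplace} follows.

Now fix $z>0$, let $k\to\infty$ and put
$t=\lfloor k+2^{1/3}zk^{2/3}\rfloor$, so that $\log(t/k)\sim z\eps_t$.
By \eqref{E_Fcrit}, \eqref{E_alive} and \eqref{E_Laplace},
\[
\frac{\P(\zeta>t)}{k^q\rho}\to
\sigma_q\,e^{-z^3/3}\int_{-\omega_1}^\infty e^{zv}\Ai(v)\,dv,
\]
where
\begin{equation}\label{E_sigma}
\sigma_q=\frac{2^{1/3}\sqrt\pi\,e^{\gamma-1/2}}{\Ai'(-\omega_1)}\,h(q-1),
\qquad
h(y)=\lim_{t\to\infty}\sum_{i\le t}\phi_t(i)(U_{1,t}\delta_y)(i).
\end{equation}
Since $\int_{\mathbb R}e^{zv}\Ai(v)\,dv=e^{z^3/3}$ and $\Ai$ is bounded,
this limit tends to $\sigma_q$ as $z\to\infty$.

It remains to rule out extinction after time $t$. Let $\theta=k/t<1$.
For $s>t$ we have $\E\theta^{\xi_s-1}\le\theta^{-1}e^{1-1/\theta}\le1$,
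so $(\theta^{X_s})_{s\ge t}$ is a supermartingale, and
$\P_{t,i}(\zeta<\infty)\le\theta^i$. Using \eqref{E_Laplace} with
$z_t=0$,
\[
\P(t<\zeta<\infty)\le e^{\gamma-1}k^qF_t\sum_{i\ge1}u_t(i)
\le(K\sigma_qe^{-z^3/3}+o(1))k^q\rho,
\]
with $K$ independent of $z$. Let $z\to\infty$. The last claim of the
theorem is Lemma~\ref{L_delta}(iii).
\end{proof}

\subsection{Exploring the random graph}\label{S_explore}
From here to the end of Section~\ref{S_proof}, unless stated otherwise,
$x$ is fixed, $p=p(x)$, $G=\Gnp$ and $k=1/(np^2)$. Then
$k=N-2\gamma N^{1/3}+\frac83\log N-2x+o(1)$, and so
\begin{equation}\label{E_window}
p^{-3}\rho=n^{3/2}k^{4/3}\exp(-k/2-\gamma k^{1/3})\to e^x.
\end{equation}
Put $L=\lceil30\log n\rceil\sim10k$. A vertex set is {\it active} if its
closure has size at least $L$. A graph is active if it is a subgraph of
$G$ with an active vertex set, and a junction is active if its union is.

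We explore the closure of a set $I$ as in Janson, {\L}uczak, Turova and
Vallier~\cite{JLTV12}. Start with a list $v_1,\ldots,v_q$ of $I$. At
step $t$, expose the edges from $v_t$ to the unlisted vertices. Append,
in order of label, the $\xi_t$ vertices that now have two neighbors
among $v_1,\ldots,v_t$. These two neighbors are the {\it parents} of the
new vertex. One is $v_t$, and we call the other the {\it early parent}.
With $X_t$ and $\zeta$ defined as before, the closure has size $\zeta$.
Edges inside $I$ play no role.

Continue with dummy trials after time $\zeta$. Then the vertices outside
$I$ are appended at independent times, equal to $t$ with probability
$(t-1)p^2(1-p)^{t-2}$. Given these times, the early parents are
independent, and that of a vertex appended at step $t$ is uniform on
$\{v_1,\ldots,v_{t-1}\}$.

In particular, $(\xi_1,\ldots,\xi_L)$ is multinomial. If $q\le3L$, each
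outcome with sum at most $\log^2n$ has $1+o(1)$ times its probability in
the Poisson model, uniformly. In both models the sum has mean
$O(\log n)$, and exceeds $\log^2n$ with probability $O(e^{-\log^2n})$.
This error is smaller than any power of $n$, and so is negligible in all
estimates below. We therefore use the Poisson model for the first $L$
steps without further comment.

By Theorem~\ref{T_BP}, a given set of fixed size $q$ is active with
probability $(1+o(1))\sigma_qk^q\rho$. Hence, by \eqref{E_window}, for a
fixed graph $H$ with $q$ vertices and excess $j$,
\begin{equation}\label{E_copies}
\E\,\#\{\text{active copies of }H\}\sim
p^j\sigma_qe^x/|{\rm Aut}(H)|.
\end{equation}

\section{Proofs of Theorems~\ref{T_main} and~\ref{T_hit}}\label{S_proof}

\subsection{Large junctions}\label{S_large}

\begin{prop}\label{P_large}
For fixed $Q\ge2$, the expected number of active junctions in $G$ with
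order in $[Q,L)$ is at most $Ke^xQ^{-1/6}+o(1)$, where $K$ depends on
neither $x$ nor $Q$.
\end{prop}

Define $w_t$ by $\P(\G_{t,p}\text{ percolates})=t!\,w_t\,p^{2t-3}$. By
Lemma~\ref{L_CP}(iii),
\begin{equation}\label{E_crude}
w_t\le\frac1{t!}\binom{\binom t2}{2t-3}\le K(e^3t/16)^t\le K(1.26t)^t.
\end{equation}
Let $f_t$ be the expected number of closed percolating sets of size $t$
in $G$. Uniformly in $2\le t\le L$,
\begin{equation}\label{E_f}
f_t\sim p^{-3}k^{-t}w_t\,e^{-\binom t2/k}.
\end{equation}
We first check that an active percolating set infects all of $G$.

\begin{lemma}\label{L_finish}
With probability $1-O(n^{-10})$, uniformly for bounded $x$, there is no
closed percolating set in $G$ with size in $[L,n-1]$.
\end{lemma}

\begin{proof}
A vertex has at most one neighbor in a given set of $t$ others with
probability at most $(1+z)e^{-z}\le\exp(-z^2/(2+2z))$, where $z=(t-1)p$.
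For $L\le t\le n^{1/3}$, put $u=t/k\ge9.9$. By \eqref{E_crude},
\[
f_t\le Kp^{-3}\big(1.26u\,e^{-(1/2-o(1))u}\big)^t\le Kp^{-3}e^{-2t}.
\]
For $n^{1/3}<t<n$, a union bound over all sets gives
\[
f_t\le\binom nt\exp\Big(-\frac{(n-t)z^2}{2+2z}\Big)
\le\exp(-n^{1/4}\min\{t,n-t\}).
\]
Now sum over $t$.
\end{proof}

Next we count junctions of order $a<L$ whose union has size $a+y$. The
numbers of ways to place the sets in types (I) and (II) are at most
\begin{equation}\label{E_place}
\frac{n^{a+y}(ab_1b_2)^2}{a!\,b_1!\,b_2!}
\qquad\text{and}\qquad
\frac{n^{a+y}(ab_1)^2}{a!\,b_1!}.
\end{equation}
The percolation requirements concern disjoint sets of pairs inside the
union. So they are independent of each other, and of the exploration
from the union. In this exploration, list $A$ first. For a junction we
then have $\xi_1=\cdots=\xi_a=0$ and $X_a=y$. By \eqref{E_f}, for any
event $\mathcal E$ concerning $(X_t)_{a\le t\le L}$, the expected number
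of these junctions for which $\mathcal E$ occurs is at most
\begin{equation}\label{E_junc}
Kf_a\,a^2J(a,y)\,k^{-y}\,\P_{a,y}(\mathcal E),
\end{equation}
where
\[
J(a,y)={\bf1}_{y\ge3}
\sum_{\substack{b_1+b_2=y+3\\2\le b_1,b_2\le a}}(b_1b_2)^2w_{b_1}w_{b_2}
+{\bf1}_{y+2\le a}\;p\,(y+2)^2w_{y+2}.
\]

\begin{lemma}\label{L_g}
For $2\le a\le t\le L$, let
\[
g(a,t)=\sum_ya^{2-y}J(a,y)\|U_{a,t}\delta_y\|,
\]
where the sum is over all $y\ge1$ if $t\ge3a/2$, and over $1\le y\le a/2$
otherwise. Then $\sum_{a=Q}^tg(a,t)\le KQ^{-1/6}$ for all $Q\ge2$.
\end{lemma}

\begin{proof}
By \eqref{E_crude},
\[
a^{-y}J(a,y)\le Ky^8\big(1.26\min\{y/a,1\}\big)^y({\bf1}_{y\ge3}+p).
\]
Since $1.26/2<1$ and $p\le L^{-2}$, the sum of this over $y\le a/2$ is
$O(a^{-3})$. For these $y$ we use Lemma~\ref{L_delta}(i). For $y>a/2$ we
use Lemma~\ref{L_delta}(ii), and as $1.26\cdot3/4<1$, these terms total
$O(e^{-ca})$. Hence
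\[
g(a,t)\le Ka^{-1}\big(a^{-1/6}+(t-a+1)^{-1/4}\big).
\]
Now sum separately over $a\le t/2$ and $a>t/2$.
\end{proof}

This allows us to improve on \eqref{E_crude}.

\begin{lemma}\label{L_f}
For large $n$ and all $2\le t\le L$, we have $f_t\le Kp^{-3}F_t$, where
$K$ does not depend on $x$.
\end{lemma}

\begin{proof}
Put $r_t=f_t/(p^{-3}F_t)$. Let $S$ be a closed percolating set of size
$t$. By Lemma~\ref{L_junction} applied to $G[S]$, it is the closure of
an edge, or of the union of a junction in $G[S]$ of order $a<t$. As $S$
is closed, this is also a junction in $G$. Moreover $a+y\le t$, so $y$
is in the range of Lemma~\ref{L_g}. By \eqref{E_exact},
\[
\P_{a,y}(\zeta=t)\le(F_t/F_a)(k/a)^y\|U_{a,t}\delta_y\|.
\]
Edges thus contribute $O(n^2p\,k^2F_t)=O(p^{-3}F_t)$ to $f_t$, and by
\eqref{E_junc},
\[
r_t\le K_1+K_1\sum_{a=2}^{t-1}g(a,t)\,r_a
\]
for an absolute constant $K_1$. By Lemma~\ref{L_g}, we can fix $Q_0$ so
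that $K_1\sum_{a=Q_0}^tg(a,t)\le1/2$ for all $t$. The terms with $a<Q_0$
are bounded, by \eqref{E_crude} and \eqref{E_f}. Hence
$r_t\le K+\frac12\max_{a<t}r_a$, and so $r_t\le2K$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_large}]
First consider $a\le t_1$, with $y\le a/2$ or $3a/2\le t_1$. An active
junction has $\zeta>t_1$. By \eqref{E_surv}, \eqref{E_junc} and
Lemmas~\ref{L_g} and~\ref{L_f}, these cases contribute at most
\[
Kp^{-3}\rho\sum_{a=Q}^{t_1}g(a,t_1)\le Ke^xQ^{-1/6}.
\]

In the remaining cases we ignore activity, and use instead the last
requirement in Definition~\ref{D_junction}. Its probability is at most
$K\exp(-[\binom a2+\sum_i\binom{b_i}2]/k)$. By \eqref{E_f},
\eqref{E_place} and Lemma~\ref{L_f}, the expected numbers of junctions
of types (I) and (II) with given sizes are at most
\[
Kp^{-3}k^3(ab_1b_2)^2F_aF_{b_1}F_{b_2}
\qquad\text{and}\qquad
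Kp^{-2}k^2(ab_1)^2F_aF_{b_1}.
\]
Since $b_1+b_2\ge6$ in type (I), \eqref{E_Fsums} shows that the total
over $a>t_1$ is
\[
O\big(p^{-3}\rho\,k^{5/2}(k^{-3}+p)\big)=o(1).
\]
Finally, suppose that $2t_1/3<a\le t_1$ and $y>a/2$. Then $a\ge0.66k$
and some $b_i\ge y/2\ge k/7$. We have $\psi(0.66)+\psi(1/7)<-3/4$ and
$p^{-3}=e^{k/2+o(k)}$. So by \eqref{E_F} these cases contribute at most
$e^{-k/4+o(k)}$.
\end{proof}

\subsection{Small cores}\label{S_small}
Fix $Q\ge2$. Let $\mathcal K$ be one of three families of subgraphs of
$K_n$: the edges, the $3$-cores with at most $Q$ vertices, or both. The
{\it class} $[C]$ of an edge $C$ of $G$ is the set of edges linked to it
in $G$. For a $3$-core, put $[C]=\{C\}$. Let $Y=Y(G)$ be the number of
active members of $\mathcal K$, and $Z$ the number of classes they form.

\begin{prop}\label{P_small}
$\P(Y=0)=e^{-\E Z}+o(1)$.
\end{prop}

By \eqref{E_copies}, $\E Y$ is bounded, and the $3$-cores with $q$
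vertices contribute $C(q)\sigma_qe^x/q!+o(1)$ to $\E Z$. The
contribution of the edges is as follows.

\begin{lemma}\label{L_classes}
The expected number of classes of active edges tends to $\kappa_0e^x$,
and $\kappa_0>0$. Conditionally on a given edge being active, the size
of its class is bounded in probability.
\end{lemma}

\begin{proof}
A {\it $2$-tree} is a graph built from an edge by repeatedly joining a
new vertex to both ends of an existing edge. A $2$-tree with $j$
vertices has $2j-3$ edges and $j-2$ triangles. Up to isomorphism there
are at most $8^j$ of them, as can be seen by recording in breadth-first
order the number of vertices attached to each edge.

Fix $j\ge4$. Call a class {\it good} if it is the edge set of an induced
$2$-tree with fewer than $j$ vertices. Starting from an edge or triangle
of $G$, grow a $2$-tree in $G$ until it has $j$ vertices or cannot be
extended. If it stops early and is induced, then it is the entire class.
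So every active edge or triangle in a class that is not good lies in an
active $2$-tree that either has $j$ vertices, or has fewer and spans an
extra edge. By \eqref{E_copies}, the expected number of these edges and
triangles is at most $\eta_je^x+o(1)$, where $\eta_j=3j8^j\sigma_j$. By
Theorem~\ref{T_BP}, $\eta_j\to0$ as $j\to\infty$.

The expected numbers of active edges and triangles tend to
$\sigma_2e^x/2$ and $\sigma_3e^x/6$. The last claim of the lemma follows
by symmetry. In a good class, the number of edges minus twice the number
of triangles equals $1$. Letting $j\to\infty$, the expected number of
classes tends to $(\sigma_2/2-\sigma_3/3)e^x=\kappa_0e^x$. A good class
has fewer than $2j$ edges, so $\kappa_0\ge(\sigma_2/2-\eta_j)/(2j)$,
which is positive for large $j$.
\end{proof}

Next, we show that different classes do not compete at bounded scales.

\begin{lemma}\label{L_local}
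For fixed $D$, the expected number of triples $(H,C,C')$, where
$H\subset G$ is percolating with $v(H)\le D$, and $C,C'\subset H$ are
active cores in different classes, tends to $0$.
\end{lemma}

\begin{proof}
Such an $H$ is active, so by \eqref{E_copies} we may assume that it has
excess $0$. Let $q=v(H)$. By Lemma~\ref{L_core}, one of the cores, say
$C$, has closure $W\ne V(H)$ in $H$. Put $W'=V(H)\setminus W$. Condition
on $H\subset G$, and let $A$ be the closure of $W$ in $G-W'$. Since
$|W|<q$, we have $\P(|A|\ge L)=O(k^{q-1}\rho)$.

Suppose that $|A|<L$ but $C$ is active. Then some vertex in $W'$ has two
neighbors in $A$, so some edge of $G$ between $A$ and $W'$ is not in
$H$. Given $G-W'$, such an edge exists with probability at most $qLp$,
independently of whether $A\cup W'$ is active. The latter event is the
event that $V(H)$ is active, which must also occur. So this case has
probability $O(Lp\,k^q\rho)$.

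The expected number of copies of $H$ is $O(p^{-3}k^{-q})$. By
\eqref{E_window}, the expected number of triples is $O(1/k)$.
\end{proof}

For $C\in\mathcal K$, write $\P_C$ and $\E_C$ for conditioning on $C$
being active. On this event, let $Y_C=Y-|[C]|$ be the number of active
members of $\mathcal K$ outside the class of $C$.

\begin{lemma}\label{L_couple}
Under $\P_C$, the graph $G$ can be coupled with an unconditioned copy
$G'$ of $\Gnp$ so that $Y_C\le Y(G')$ with probability $1-o(1)$,
uniformly in $C\in\mathcal K$.
\end{lemma}

\begin{proof}
Explore from $V(C)$. Let $\Gamma$ be the ordered graph on
$v_1,\ldots,v_L$ that consists of $C$ and the edges from each appended
vertex to its parents. Deleting edges of $G$ outside $\Gamma$ does not
change $\Gamma$. Conditioning on $\Gamma$ therefore amounts to requiring
its edges, together with a decreasing event for the other pairs. By
Harris's inequality and Strassen's theorem, there is a copy $G'$ of
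$\Gnp$, independent of $\Gamma$, with $G\subset G'\cup\Gamma$.

{\bf Step 1} (copies of $K_4$ minus an edge in $\Gamma$). Fix $D\ge Q$.
A {\it late diamond} is a set of vertices $v_a,v_b,v_r,v_s$ spanning
five edges of $\Gamma$, where $a<b<r<s$ and $b>D$. We claim that one
exists with probability $O(1/D)$.

First, $\E_C\xi_t^2=O(1)$ uniformly in $t\le L$. To see this, let
$q=v(C)$. For $2\le t\le t_1$, weighting paths by $\xi_t^2$ replaces
$\nu(j)$ by $j^2\nu(j)$ in the single factor $R_{t-1}$ of $U_{1,t_1}$.
The new factor has bounded norm. So Proposition~\ref{P_U} and the proof
of \eqref{E_surv} give $\E[\xi_t^2;\zeta>t_1]=O(k^q\rho)$. For $t>t_1$
the same bound holds by independence. Dividing by the probability that
$V(C)$ is active gives the assertion.

Each of $v_b,v_r,v_s$ has exactly two earlier neighbors in $\Gamma$. So
in a late diamond, $v_r$ is appended at step $b$, and its early parent
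$v_a$ is a parent of $v_b$. Also $v_s$ is appended at step $b$ or $r$,
with early parent $v_a$ or $v_b$. Given the times at which the vertices
are appended, the expected number of late diamonds is thus at most
\[
K\sum_{D<b\le L}\Big(\frac{\xi_b^2}{b^2}
+\sum_{r}\frac{\xi_r}{br}\Big)
\le K\sum_{D<t\le L}\frac{\xi_t^2}{t^2}.
\]
Here $r\le L$ ranges over the indices appended at step $b$, and we used
$\xi_r/(br)\le\xi_r^2/r^2+1/b^2$. The claim follows.

{\bf Step 2} (other cores start away from $\Gamma$). Let
$M=\max\{Q,7\}$. For an active $C'\in\mathcal K\setminus[C]$, define
$\Gamma'\subset G$ like $\Gamma$, but exploring from $C'$ and keeping
only $M$ vertices. It percolates and has $2M-3$ edges. We claim that,
with high probability, no such $\Gamma'$ shares an edge with $\Gamma$.

Given $\Gamma$, consider the subgraphs of $G'\cup\Gamma$ with $M$
vertices and $2M-3$ edges that share $i$ vertices and $j\ge1$ edges with
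$\Gamma$. Their expected number is
\[
O(L^in^{M-i}p^{2M-3-j})=O(k^{2i-M}p^{2i-3-j}).
\]
This is $o(1)$ unless $i\ge4$ and $j\ge2i-3$. So we may assume that
these inequalities hold for $\Gamma\cap\Gamma'$ whenever it has an edge.

Suppose that $\Gamma\cap\Gamma'$ contains at most one of
$v_1,\ldots,v_D$. In the order of $\Gamma$, its vertices have at most
$0,1,2,2,\ldots$ earlier neighbors in $\Gamma\cap\Gamma'$. Equality must
hold throughout, so the first four form a late diamond. Otherwise,
$\Gamma'\cup\Gamma[v_1,\ldots,v_D]$ is a percolating subgraph of $G$ of
bounded size that contains $C$ and $C'$. This has $\P_C$-probability
$o(1)$, by Lemma~\ref{L_local} and symmetry, since the expected number
of active copies of $C$ has a positive limit. Letting $D\to\infty$
proves the claim.

{\bf Step 3} (other cores do not need $\Gamma$). By Step 2, we may
assume that $\Gamma'\subset G'$ for every active
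$C'\in\mathcal K\setminus[C]$. Suppose that one of these $C'$ is not
active in $G'$. Its closure $A$ in $G'$ is then closed and percolating
in $G'$, with $M\le|A|<L$. However, $A$ is not closed in
$G'\cup\Gamma$. Some vertex outside $A$ thus sends to $A$ either two
edges of $\Gamma$, or one of $\Gamma$ and one of $G'$. Either way, there
are distinct $u,v\in V(\Gamma)$ such that $u\in A$, and $v$ is in $A$ or
has a $G'$-neighbor in $A$.

By Lemma~\ref{L_f} and \eqref{E_Fsums}, the expected number of closed
percolating sets in $G'$ with size in $[M,L)$ is $O(p^{-3}k^{-M})$. With
high probability all degrees in $G'$ are at most $2np$, and then each
such set gives $O(L^2np)$ pairs $(u,v)$ of vertices of $K_n$ as above.
By symmetry and the independence of $G'$ and $\Gamma$, one of these
pairs lies in $V(\Gamma)$ with probability at most
\[
O\big((L/n)^2\,p^{-3}k^{-M}L^2np\big)+o(1)=O(k^{5-M})+o(1)=o(1).
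\]
Hence, with high probability, every core counted by $Y_C$ is active in
$G'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_small}]
For $\theta\in[0,1]$, let $\varphi(\theta)=\E\theta^Y$. Then
\[
\varphi'(\theta)=\sum_{C\in\mathcal K}\P(C\text{ is active})\,
\E_C\big[\theta^{|[C]|-1}\theta^{Y_C}\big].
\]
Under $\P_C$, let $S$ consist of $v_1,\ldots,v_L$ and the vertices of
all members of $[C]$. By Lemma~\ref{L_classes}, $|S|\le2L$ with high
probability. The activity of $C$, the class $[C]$ and the set $S$ are
found by exposing only pairs that meet $S$. Given this information,
$G-S$ is therefore distributed as $\G_{n-|S|,p}$.

Deleting at most $2L$ given vertices from $\Gnp$ cannot increase $Y$. It
changes $k$ by $o(1)$, and so by \eqref{E_copies} it changes $\E Y$ by
$o(1)$. With high probability it thus leaves $Y$ unchanged. Uniformly in
$\theta$, we obtain
\[
\E_C\theta^{Y(G-S)}=\varphi(\theta)+o(1),\qquad
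\E_C\big[\theta^{|[C]|-1}\theta^{Y(G-S)}\big]
=\varphi(\theta)\,\E_C\theta^{|[C]|-1}+o(1).
\]
Clearly $Y(G-S)\le Y_C$, while Lemma~\ref{L_couple} gives
$\E_C\theta^{Y_C}\ge\varphi(\theta)-o(1)$. Hence
$\E_C|\theta^{Y(G-S)}-\theta^{Y_C}|=o(1)$. Since $\E Y$ is bounded, it
follows that
\[
\varphi'(\theta)=\lambda(\theta)\varphi(\theta)+o(1),\qquad
\lambda(\theta)=\sum_{C\in\mathcal K}
\E\big[\theta^{|[C]|-1};\,C\text{ is active}\big],
\]
uniformly in $\theta$. The function $\lambda$ is bounded,
$\int_0^1\lambda=\E Z$ and $\varphi(1)=1$. Integrating gives
$\varphi(0)=e^{-\E Z}+o(1)$.
\end{proof}

\subsection{The window and the hitting time}
Put $\kappa(Q)=\kappa_0+\sum_{4\le q\le Q}C(q)\sigma_q/q!$.

\begin{proof}[Proof of Theorem~\ref{T_main}]
By Lemma~\ref{L_finish}, with high probability the closure of every
active core is $V(G)$. The claim about seed edges thus follows from
Proposition~\ref{P_small} and Lemma~\ref{L_classes}. Likewise, for every
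$Q'$,
\[
\liminf_n\P(G\text{ percolates})\ge1-\exp(-\kappa(Q')e^x).
\]

Conversely, suppose that $G$ percolates and has no active junction with
order in $[Q,L)$. By Lemma~\ref{L_junction} with $t=L$, it has an active
percolating set of size at most $3Q$. By \eqref{E_copies}, with high
probability all such sets induce graphs of excess $0$. Then, by
Lemma~\ref{L_core}, $G$ has an active core with at most $3Q$ vertices.
Propositions~\ref{P_large} and~\ref{P_small} now give
\[
\limsup_n\P(G\text{ percolates})\le
1-\exp(-\kappa(3Q)e^x)+Ke^xQ^{-1/6}.
\]

Compare the two bounds, divide by $e^x$ and let $x\to-\infty$. This
shows that $\kappa(Q')\le\kappa(3Q)+KQ^{-1/6}$ for all $Q'$, so
$\kappa<\infty$. Letting $Q,Q'\to\infty$ with $x$ fixed gives the limit
$1-\exp(-\kappa e^x)$. The formula for $p_c$ follows by monotonicity.

Finally, $\kappa>\kappa_0$ because $C(7)>0$, as noted in \cite{K22}.
Indeed, glue two copies of $K_4$ minus an edge at a vertex of degree
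$2$, and join the two remaining vertices of degree $2$. The result is a
$3$-core, by Lemma~\ref{L_CP}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_hit}]
Fix $Q\ge3$ and put $\kappa_1=\kappa(3Q)-\kappa_0>0$. Let $\tau_0$ be
the first $p$ at which there is an active edge, and $\tau_1$ the first
at which there is an active $3$-core with at most $3Q$ vertices. Put
$S_i(x)=\exp(-\kappa_ie^x)$. By Proposition~\ref{P_small},
\[
\P(\tau_i>p(x))\to S_i(x),\qquad
\P(\tau_0,\tau_1>p(x))\to S_0(x)S_1(x).
\]
Both times are increasing functions of the edge labels. So for $x<x'$,
Harris's inequality gives
\begin{align*}
\P(p(x)<\tau_0\le p(x')<\tau_1)
&=\P(\tau_0>p(x),\tau_1>p(x'))-\P(\tau_0,\tau_1>p(x'))\\
&\ge(S_0(x)-S_0(x'))S_1(x')-o(1).
\end{align*}
Summing over a fine grid,
$\liminf\P(\tau_0<\tau_1)\ge-\int S_1\,dS_0=\kappa_0/(\kappa_0+\kappa_1)$.
In the same way,
$\liminf\P(\tau_1<\tau_0)\ge\kappa_1/(\kappa_0+\kappa_1)$. These bounds
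sum to $1$, so
\begin{equation}\label{E_race}
\P(\tau_0\le\tau_1)\to\kappa_0/\kappa(3Q).
\end{equation}

Fix $x_0$ and let $p_\pm=p(\pm x_0)$. The event $\mathcal W$ that
$\tau,\tau_0,\tau_1\in[p_-,p_+]$ has probability at least
$1-\eta(x_0)-o(1)$, where $\eta(x_0)\to0$ as $x_0\to\infty$, uniformly
in $Q$. With high probability no two labels are within $n^{-5}$ of each
other. By a union bound over a grid of this mesh, with high probability
the conclusion of Lemma~\ref{L_finish} holds for all $p\in[p_-,p_+]$ at
once. On $\mathcal W$ we then have $\tau_{\rm seed}=\tau_0$ and
$\tau\le\min\{\tau_0,\tau_1\}$.

With high probability $\G_{n,p_+}$ has maximum degree at most $2np_+$,
and no active subgraph of positive excess on at most $3Q$ vertices. If
so, and $\mathcal W$ holds with $\tau<\min\{\tau_0,\tau_1\}$, then by
Lemmas~\ref{L_core} and~\ref{L_junction} the following event
$\mathcal B$ occurs: $\tau\in[p_-,p_+]$, and $\G_{n,\tau}$ has maximum
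degree at most $2np_+$ and an active junction with order in $[Q,L)$.

Condition on the process up to $\tau$, suppose that $\mathcal B$ occurs,
and let $S$ be the union of such a junction. Each missing edge arrives
by time $p_+$ independently, with probability at most $\beta=O(p_+/L)$.
There are $O(Lnp_+)$ vertices outside $S$ with a neighbor in $S$. None
of them gains an edge to $S$ with probability at least
$(1-\beta)^{O(L^2np_+)}\ge c(x_0)>0$. Some vertex gains two edges to $S$
with probability $O(nL^2\beta^2)=o(1)$. So with probability at least
$c(x_0)-o(1)$, the last requirement of Definition~\ref{D_junction} still
holds at time $p_+$. The other requirements, and activity, are preserved
by adding edges. By Proposition~\ref{P_large} at $p_+$, it follows that
$\P(\mathcal B)\le K(x_0)Q^{-1/6}+o(1)$.

Thus the events $\{\tau=\tau_{\rm seed}\}$ and $\{\tau_0\le\tau_1\}$
differ with probability at most $\eta(x_0)+K(x_0)Q^{-1/6}+o(1)$. In view
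of \eqref{E_race}, letting $Q\to\infty$ and then $x_0\to\infty$
completes the proof.
\end{proof}

\appendix

\section{The Airy profile}\label{A_U}

We prove Proposition~\ref{P_U} using two one-step estimates. In their
proofs we write $\eps=\eps_t$, so that $1/t=\eps^3/2$ and
\begin{equation}\label{E_m}
m_{t+1}/m_t=1-\omega_1\eps^2/2+\eps^3/12+O(\eps^4).
\end{equation}
We have $\Phi''=(v-\omega_1)\Phi$, and all derivatives of $\Phi$ decay
faster than exponentially. Since $\Phi^2$ and its derivative vanish at
$0$, the Euler--Maclaurin formula gives
\begin{equation}\label{E_phi}
\phi_t(i)=(1+O(\eps^4))\,\eps^{1/2}\Phi(\eps i).
\end{equation}

\begin{lemma}\label{L_A}
The vector $e_t=R_t^*\phi_{t+1}-\phi_t$ satisfies $\|e_t\|=O(1/t)$ and
$(e_t,\phi_t)=O(t^{-4/3})$.
\end{lemma}

\begin{proof}
Put $r=\eps_{t+1}/\eps=1-\eps^3/6+O(\eps^6)$ and
$\Psi(v)=(1+1/t)^{-v/\eps}r^{1/2}\Phi(rv)$. Uniformly in $v\ge0$,
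\[
\Psi=\Phi-\frac{\eps^2}2v\Phi-\frac{\eps^3}6\Big(\frac\Phi2+v\Phi'\Big)
+O(\eps^4e^{-v}),
\]
and $\Psi^{(j)}=\Phi^{(j)}+O(\eps^2e^{-v})$ for $j\le4$. Let $\chi+1$
have law $\nu$, so that $\chi\ge-1$, $\E\chi=0$ and
$\E\chi^2=\E\chi^3=1$. By \eqref{E_phi}, for $y\ge1$ and $v=\eps y$,
\[
(T_t^*\phi_{t+1})(y)=(1+O(\eps^4))\,\eps^{1/2}\,\E\Psi(v+\eps\chi).
\]
By Taylor's theorem and $\Phi'''=\Phi+(v-\omega_1)\Phi'$,
\begin{align*}
\E\Psi(v+\eps\chi)
&=\Phi+\frac{\eps^2}2(\Phi''-v\Phi)
+\frac{\eps^3}6\Big(\Phi'''-\frac\Phi2-v\Phi'\Big)+O(\eps^4e^{-v})\\
&=\Big(1-\frac{\omega_1\eps^2}2+\frac{\eps^3}{12}\Big)\Phi
-\frac{\omega_1\eps^3}6\Phi'+O(\eps^4e^{-v}).
\end{align*}
Hence, by \eqref{E_m}, for $y\ge1$,
\[
e_t(y)=\eps^{1/2}\Big(-\frac{\omega_1\eps^3}6\Phi'(\eps y)
+O(\eps^4e^{-\eps y})\Big),
\]
while $e_t(0)=0$. This gives the first bound. The second follows since
$\eps\sum_y(\Phi\Phi')(\eps y)=\int_0^\infty\Phi\Phi'+O(\eps)=O(\eps)$.
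\end{proof}

\begin{lemma}\label{L_B}
Let $w^\perp$ denote the component of $w$ orthogonal to $\phi_{t+1}$.
For all large $t$ and all $u$,
\[
\|R_tu\|^2+ct^{-2/3}\|(R_tu)^\perp\|^2\le(1+K/t)\|u\|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|=1$ and $u(0)=0$. Let $w=T_tu$ and
$\tilde w(i)=(1+1/t)^iw(i)$. Extend all sequences by zero to
$\mathbb Z$, and write $\nabla w(i)=w(i+1)-w(i)$.

The sequence $\tilde w$ is the convolution of $u$ with a shift of $\nu$,
whose Fourier transform has squared modulus $e^{-2(1-\cos\theta)}$.
Since $e^{2(1-\cos\theta)}\ge1+2(1-\cos\theta)$, Parseval's identity
gives
\[
1\ge\|\tilde w\|^2+\|\nabla\tilde w\|^2.
\]
Next, $\tilde w(i)^2\ge(1+2i/t)w(i)^2$. Also, for $i\ge-1$,
\[
\nabla w(i)=(1+1/t)^{-i-1}\nabla\tilde w(i)-w(i)/(t+1),
\]
so that $\|\nabla w\|\le\|\nabla\tilde w\|+1/t$. Altogether,
\begin{equation}\label{E_energy}
\|w\|^2+\mathcal D\le1+O(1/t),\qquad
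\mathcal D=\|\nabla w\|^2+\eps^3\sum_{i\ge0}(i+1)w(i)^2.
\end{equation}

Let $f$ be the piecewise linear function on $[0,\infty)$ with $f(0)=0$
and $f(i+1)=w(i)$. Then
\[
\int f'^2=\|\nabla w\|^2,\qquad
\int f^2=\|w\|^2-\tfrac16\|\nabla w\|^2,\qquad
\int vf(v)^2\,dv\le\sum_i(i+1)w(i)^2,
\]
the last because $f^2$ lies below its linear interpolation. The operator
$-d^2/dv^2+\eps^3v$ on $(0,\infty)$, with a Dirichlet boundary
condition, has spectrum $\{\eps^2\omega_j\}$ and normalized ground state
$f_1(v)=\eps^{1/2}\Phi(\eps v)$. Therefore
\[
\mathcal D\ge\eps^2\Big[\omega_2\int f^2
-(\omega_2-\omega_1)\Big(\int ff_1\Big)^2\Big].
\]
The integral of $f_1$ against the unit tent function centered at $i+1$
is $\phi_{t+1}(i)+O(\eps^{3/2}e^{-\eps i})$. So
$\int ff_1=(w,\phi_{t+1})+O(\eps)$. Using
$\int f^2\ge\|w\|^2-\mathcal D/6$ and rearranging, we find that
\[
\mathcal D\ge\omega_1\eps^2\|w\|^2
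+(\omega_2-\omega_1)\eps^2\|w^\perp\|^2-O(\eps^3).
\]
Insert this into \eqref{E_energy}, and note that
$(m_t/m_{t+1})^2=1+\omega_1\eps^2+O(1/t)$ by \eqref{E_m}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_U}]
Each $R_t$ is bounded, so it suffices to follow $u_t=U_{s,t}u$ for $s$
larger than a suitable constant. Let $\|u\|=1$. Put
$\alpha_t=(u_t,\phi_t)$ and $\beta_t=\|u_t-\alpha_t\phi_t\|$. Since
$\alpha_{t+1}-\alpha_t=(u_t,e_t)$, Lemma~\ref{L_A} gives
\begin{equation}\label{E_alpha}
|\alpha_{t+1}-\alpha_t|\le K(t^{-4/3}|\alpha_t|+t^{-1}\beta_t).
\end{equation}
In particular $\alpha_{t+1}^2\ge\alpha_t^2-K\|u_t\|^2/t$. Subtracting
this from the bound in Lemma~\ref{L_B},
\begin{equation}\label{E_beta}
\beta_{t+1}^2\le(1-ct^{-2/3})\beta_t^2+K\alpha_t^2/t.
\end{equation}
Let $V_t=\alpha_t^2+t^{-1/6}\beta_t^2$. By \eqref{E_alpha},
\eqref{E_beta} and the AM--GM inequality,
\[
V_{t+1}-V_t\le
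K\big(t^{-7/6}\alpha_t^2+t^{-1}|\alpha_t|\beta_t+t^{-2}\beta_t^2\big)
-ct^{-5/6}\beta_t^2\le Kt^{-7/6}V_t.
\]
As $V_s\le1$, it follows that $|\alpha_t|\le K$, uniformly in $s$ and
$t$. Then \eqref{E_beta} and induction give
\begin{equation}\label{E_beta2}
\beta_t^2\le t^{-1/3}\max\{s^{1/3}\beta_s^2,K\}.
\end{equation}
Hence $\|U_{s,t}\|\le K$. For fixed $s$, \eqref{E_beta2} shows that
$\beta_t\to0$ and that the right side of \eqref{E_alpha} is summable. So
$\|U_{s,t}u-h_s(u)\phi_t\|\to0$, where $h_s(u)=\lim\alpha_t$. The
functional $h_s$ is linear, bounded, and non-negative on non-negative
vectors. We put $h(y)=h_s(U_{1,s}\delta_y)$, which does not depend on
$s$.

It remains to show that $h(y)>0$. For $u=\phi_s$ we have $\beta_s=0$, so
\eqref{E_alpha} and \eqref{E_beta2} give $h_s(\phi_s)=1+O(s^{-1/6})$.
For each large $s$ there is thus some $i$ with $h_s(\delta_i)>0$. If
also $s>y$, then all entries of $U_{1,s}\delta_y$ are positive, and so
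$h(y)>0$.
\end{proof}

\section{Proof of Lemma~\ref{L_delta}}\label{A_delta}

For (i), let $j=\min\{t-s,\lfloor s^{2/3}\rfloor\}$. Then
$m_s/m_{s+j}\le K$. The vector $T_{s+j-1}\cdots T_s\delta_y$ is bounded
entrywise by a shift of the Poisson law with mean $j$, whose $\ell^2$
norm is $O((j+1)^{-1/4})$. Now apply $\|U_{s+j,t}\|\le K$.

For (ii) and (iii), fix an integer $r\ge s$. For $s\le j\le r$, let
\[
\mu_j=\sum_{i\ge0}(j/r)^i(T_{j-1}\cdots T_s\delta_y)(i).
\]
Since $\sum_i\nu(i)z^i=e^{z-1}$, we have
$\mu_{j+1}\le(r/j)e^{j/r-1}\mu_j$. Also $\mu_s=(s/r)^y$, and $\mu_r$ is
the $\ell^1$ norm of $T_{r-1}\cdots T_s\delta_y$. So for $t\ge r$, by
Proposition~\ref{P_U},
\[
\|U_{s,t}\delta_y\|\le K\frac{m_s}{m_r}\Big(\frac sr\Big)^y
\prod_{j=s}^{r-1}\frac rj\,e^{j/r-1}.
\]
Taking $s=1$ shows that $h(y)=O(r^{-y})$ for every fixed $r$, which is
(iii). For (ii), take $r=\lceil3s/2\rceil$. The product has at most $y$
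factors. For large $s$, each is at most $\frac32e^{-1/3}+o(1)\le1.08$,
and for bounded $s$ the product is bounded. Since
$m_s/m_r\le e^{O(y^{1/3})}$, the right side is at most
$K(0.72)^ye^{O(y^{1/3})}=O((3/4)^y)$. \qed

\end{document}
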